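\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}

\newcommand{\TC}{{\mathrm{TC}^0}}
\newcommand{\AC}{{\mathrm{AC}^0}}
\newcommand{\VTC}{{\mathrm{VTC}^0}}
\newcommand{\PHP}{{\mathrm{PHP}}}
\newcommand{\Th}{{\mathrm{Th}}}
\newcommand{\Tms}{{\mathrm{Tms}}}
\newcommand{\Low}{{\mathrm{Low}}}
\newcommand{\Dist}{{\mathrm{Dist}}}
\newcommand{\Trace}{{\mathrm{Trace}}}
\newcommand{\Frankl}{{\mathrm{Frankl}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial size Frege proofs of Frankl's trace theorem via decision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

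\begin{abstract}
This paper concerns the proof complexity of Frankl's theorem on the trace of
sets. The theorem states that an $m\times n$ Boolean matrix with distinct rows
and $m\le n(2^t-1)/t$ has a column whose deletion identifies fewer than
$2^{t-1}$ pairs of rows. Bonet, Buss and Pitassi proposed it in 1995 as a
candidate for separating Frege from extended Frege. Aisenberg, Bonet and Buss
gave quasipolynomial size Frege proofs, leaving polynomial size open.

We give polynomial size Frege proofs, with a polynomial that does not depend
on~$t$. With threshold connectives, the proofs have constant depth.

The proofs avoid the usual reduction to hereditary families. They count the
branchings of a decision tree whose variables are queried in a random order.
A second decision tree, represented by its terms, lets the proof system carry
out the averaging over only polynomially many orders.
\end{abstract}

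\section{Introduction}

Frege proofs reason with Boolean formulas, and extended Frege proofs reason in
effect with Boolean circuits~\cite{CR}. The second system is conjectured to be
much stronger than the first, but few natural tautologies have been proposed
as witnesses. The pigeonhole principle ($\PHP$) was an early candidate, until
Buss~\cite{Buss} gave it polynomial size Frege proofs. Bonet, Buss and
Pitassi~\cite{BBP} then surveyed the possibilities. Most of their examples
rest on linear algebra and were expected to have quasipolynomial size Frege
proofs; such proofs of the determinant identities were later found by
Hrube\v{s} and Tzameret~\cite{HT}. The one example in~\cite{BBP} for which a
larger gap seemed possible was the following theorem of Frankl~\cite{Frankl}.

\begin{quote}
\emph{Let $m,n,t\ge1$ and $m\le n(2^t-1)/t$. Every $m\times n$ $0/1$ matrix
with distinct rows has a column whose deletion leaves fewer than $2^{t-1}$
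pairs of equal rows.}
\end{quote}

The cases $t=1$ and $t=2$ are due to Bondy and to Bollob\'as. The table below
lists the upper bounds for the corresponding tautologies.
\begin{center}
\begin{tabular}{cccl}
\toprule
Range of $t$ & Proof system & Size & \\
\midrule
all $t$ & extended Frege & polynomial & \cite{BBP}\\
$t=1$ & $\AC$-Frege${}+\PHP$ & polynomial & \cite{BBP}\\
$t=2$ & Frege & polynomial & \cite{NAA}\\
constant $t$ & $\AC$-Frege${}+\PHP$ & polynomial & \cite{ABB}\\
all $t$ & Frege & quasipolynomial & \cite{ABB}\\
\midrule
all $t$ & $\TC$-Frege and Frege & polynomial & Theorem~\ref{thm:frankl}\\
\bottomrule
\end{tabular}
\end{center}
The result of Aisenberg, Bonet and Buss~\cite{ABB} left open whether polynomial
size is possible when $t$ is unbounded. As far as we know it has remained the
best bound; it is the one quoted, for instance, in~\cite{KK}. The goal of this
paper is to settle the question. Frankl's theorem gives no superpolynomial
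separation of Frege, or even of $\TC$-Frege, from extended Frege.

The obstacle is the first step of the standard proof. This step, due to Frankl
and to Alon~\cite{Alon}, compresses the matrix until its rows form a hereditary
family. Compression is sequential. The construction of~\cite{ABB} replaces it
by logarithmically many parallel rounds, and writing these rounds as a formula
costs quasipolynomial size. We do not construct a hereditary family at all.

Our use of trees has a parallel in the work of Buss, Das and Knop~\cite{BDK} on proofs
whose lines are decision trees or branching programs. They translate a
decision tree $T$ into the list $\Tms(T)$ of conjunctions describing its
accepting paths. This has polynomial cost, whereas their Frege simulation of
reasoning about branching programs has quasipolynomial cost. Our
proof of Frankl's theorem needs only trees, and it too represents a tree by
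its terms. The terms of a tree exclude one another, so
their probabilities can be added. If they are also short, then each of these
probabilities can be estimated inside the proof system. We use the
notation for trees and their terms from~\cite{BDK}, but none of its simulation
theorems is needed as a black box.

Section~\ref{sec:prelim} defines the tautologies and states the results.
Section~\ref{sec:rows} contains the combinatorial argument. To each pair of
rows differing only in column~$i$, it attaches a set $K$ of at most $\log_2 m$
other columns. For every linear order of the columns, at most $m-1$ of the
pairs have all of $K$ before~$i$. In a random order this event has probability
$1/(|K|+1)$, and taking expectations gives Frankl's bound exactly.

A short proof cannot sum over $n!$ orders. Since Frankl's bound is tight, a
smaller family of orders has to reproduce these probabilities with inverse
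polynomial error, and the proof system has to verify this for a set $K$ that
depends on the matrix. Section~\ref{sec:avg} achieves this with a decision
tree of logarithmic depth that tests whether $i$ comes last.
Section~\ref{sec:main} assembles the proofs.

Several ingredients are standard. Averaging over an order goes back at least to
Lubell~\cite{Lubell}, and random projections are used to study traces
in~\cite{AMS}. The sets $K$ come from the heavy path decomposition of Sleator
and Tarjan~\cite{ST}. Our sample space is a variant of the small-bias spaces
of~\cite{NN,AGHP}. That such spaces fool small decision trees follows from
Kushilevitz and Mansour~\cite{KM}. The families of orders we need are
approximately min-wise independent in the sense of~\cite{BCFM}, and
\cite{SSZZ} derives such families from pseudorandom generators. We prove the
versions that we use, because it matters where their proofs can be formalized.

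\section{Frankl tautologies and $\TC$-Frege proofs}\label{sec:prelim}

\subsection{The tautologies}

We write $[n]=\{0,\dots,n-1\}$. Let $A$ be a $0/1$ matrix with distinct rows,
the rows indexed by $[m]$ and the columns by $[n]$, where $m,n\ge1$. A row $u$
is a \emph{lower row for~$i$} if $A[u,i]=0$ and some row differs from $u$ in
column $i$ and nowhere else. That row is the \emph{partner} of~$u$. The lower
rows for $i$ correspond bijectively to the pairs of rows identified by deleting
column~$i$.

A \emph{$\TC$-Frege} proof is a constant depth proof in the sequent calculus
with negation, unbounded fan-in $\land$ and $\lor$, and threshold connectives
$\Th_d$, meaning ``at least $d$ arguments are true''. Frege polynomially
simulates this system when thresholds are replaced by the usual counting
formulas~\cite{Buss,BC}. For Frege proofs we read $\Th_d$ in that way.

\begin{definition}
With variables $p_{u,j}$ for the entries of $A$, let
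\begin{align*}
\Dist&:=\bigwedge_{u<v}\bigvee_j\neg(p_{u,j}\leftrightarrow p_{v,j}),\\
\Low_{i,u}&:=\neg p_{u,i}\land\bigvee_v\Bigl(p_{v,i}\land
   \bigwedge_{j\ne i}(p_{u,j}\leftrightarrow p_{v,j})\Bigr).
\end{align*}
For $\vec d=(d_0,\dots,d_{n-1})$, the formula $\Trace_{m,\vec d}$ is
\[
\Dist\ \rightarrow\ \bigvee_{i<n}\neg\Th_{d_i}(\Low_{i,0},\dots,\Low_{i,m-1}).
\]
The formula $\Frankl_{m,n,t}$ is $\Trace_{m,\vec d}$ with every $d_i=2^{t-1}$.
\end{definition}

One could count pairs of rows instead of lower rows. The bijection above gives
short $\TC$-Frege proofs that the two formulations are equivalent.

\begin{theorem}\label{thm:frankl}
For $m\le n(2^t-1)/t$, the formulas $\Frankl_{m,n,t}$ have $\TC$-Frege proofs,
and hence Frege proofs, of size $(mn)^{O(1)}$. The depth and the exponent do
not depend on~$t$.
\end{theorem}

We prove a more general statement, in which the columns may have different
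thresholds. Let $s(j)$ be the number of ones in the binary notation of~$j$, and
put
\[
g(d)=\sum_{j<d}\frac1{s(j)+1}.
\]

\begin{theorem}\label{thm:trace}
Suppose $0\le d_i\le m$ for all $i<n$, and $\sum_{i<n}g(d_i)>m-1$. Then
$\Trace_{m,\vec d}$ has a $\TC$-Frege proof whose depth is an absolute constant
and which can be constructed in time $(mn)^{O(1)}$.
\end{theorem}

The validity of these formulas is implicit in Frankl's argument. The new
assertion is the bound on their proofs. Theorem~\ref{thm:frankl} is trivial if
$2^{t-1}>m$. Otherwise it follows from Theorem~\ref{thm:trace}, since
\[
g(2^{t-1})=\sum_{k<t}\binom{t-1}{k}\frac1{k+1}=\frac{2^t-1}{t}.
\]

\subsection{Reasoning in $\VTC$ with tables}

We describe the propositional proofs through the two-sorted theory $\VTC$ of
Cook and Nguyen~\cite{CN}. Its numbers are thought of as written in unary, and
its strings code arrays. A $\Sigma^B_0$ formula has only bounded number
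quantifiers. Its propositional translation fixes the values of the number
variables and the lengths of the strings, and has a variable for each bit of
each string.

\begin{theorem}[{\cite[Section X.4]{CN}}]\label{thm:translation}
If $\VTC$ proves a $\Sigma^B_0$ formula, then its propositional translations
have $\TC$-Frege proofs of a fixed depth. These can be constructed in time
polynomial in the values of the number variables and the lengths of the
strings.
\end{theorem}

We work in the conservative extension of $\VTC$ by symbols for $\TC$ functions
\cite[Section IX.3]{CN}, and call it $\VTC$ too. It has induction and
comprehension for $\Sigma^B_0$ formulas that mention cardinalities of definable
bounded sets and sums of definable sequences of numbers. We use the following
standard consequences.
\begin{enumerate}[label=(\arabic*),nosep]
\item Sums are additive and monotone, are invariant under definable
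bijections, and may be interchanged.
\item The pigeonhole principle holds, and a definable bounded set can be
enumerated in increasing order.
\item A nonempty definable subset of a definable linear order on $[N]$ has a
least element.
\item The bits of a number and the relation $y=2^w$ are definable and have
their usual properties.
\end{enumerate}
Signed integers are coded as differences. Inequalities with fractions
abbreviate the results of clearing denominators.

Our arguments also use three \emph{tables}. A table is an array of polynomial
size that depends on $m$ and $n$ but not on~$A$, and it is required to satisfy
a $\Sigma^B_0$ condition. Whenever the condition mentions a sum, the table is
understood to include the partial sums. Statements marked ($\VTC$) are proved
in the theory from the hypothesis that the tables satisfy their conditions.
The existence of the tables is proved outside the theory. This suffices
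because, in the propositional proof, a table becomes a list of constants, and
its condition is checked by evaluation.

\section{Decision trees for sets of rows}\label{sec:rows}

Let $L$ be a set of rows. Querying the columns in increasing order gives a
decision tree that identifies a member of~$L$. We record, for each member, the
queries at which it takes the smaller branch. We first set up the weights that
will measure these records.

\subsection{Weights}

\begin{definition}
A \emph{weight table} for $m$ consists of numbers $\tau$, $\Lambda\ge1$ and
$W_0,\dots,W_\tau$, and numbers $G(d,r)$ for all $d\ge1$ and $r$ with
$d2^r\le m$, such that:
\begin{enumerate}[label=(W\arabic*),nosep,leftmargin=3.2em]
\item $2^\tau\le m<2^{\tau+1}$, and $(k+1)W_k=\Lambda$ for $k\le\tau$;
\item $G(1,r)=W_r$ for $r\le\tau$;
\item $G(a+b,r)\le G(a,r)+G(b,r+1)$ if $a\ge b\ge1$ and $(a+b)2^r\le m$.
\end{enumerate}
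We also put $G(0,0)=0$.
\end{definition}

\begin{proposition}\label{prop:weights}
A weight table with $\Lambda\le4m^2$ and $G(d,0)=\Lambda g(d)$ for $d\le m$
can be constructed in time polynomial in~$m$.
\end{proposition}

\begin{proof}
Let $\tau=\lfloor\log_2m\rfloor$ and $\Lambda=\operatorname{lcm}(1,\dots,\tau+1)$.
The bound $\operatorname{lcm}(1,\dots,N)\le3^N$ of~\cite{Hanson} gives
$\Lambda\le4m^2$. Let $W_k=\Lambda/(k+1)$ and
\[
G(d,r)=\sum_{j<d}W_{s(j)+r}.
\]
This is well defined, since $2^{s(j)}\le j+1\le d$ implies $s(j)+r\le\tau$.
Only (W3) needs an argument. It is a form of a digit sum inequality of
Graham~\cite{Graham}.

For $p\in[0,1]$ let $h(d)=\sum_{j<d}p^{s(j)}$. Then
$G(d,r)=\Lambda\int_0^1p^rh(d)\,dp$, so it is enough to show
\begin{equation}\label{eq:graham}
h(a+b)\le h(a)+p\,h(b)\qquad(a\ge b\ge0).
\end{equation}
Separating even and odd $j$ gives
$h(d)=h(\lceil d/2\rceil)+p\,h(\lfloor d/2\rfloor)$. This proves
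(\ref{eq:graham}) for $a=b$, and the case $b=0$ is trivial. For $a>b\ge1$ we use
induction on $a+b$. Put $a_1=\lceil a/2\rceil$ and $a_0=\lfloor a/2\rfloor$,
and likewise for~$b$. Then
\begin{equation}\label{eq:split}
h(a)+p\,h(b)=\bigl(h(a_1)+p\,h(b_1)\bigr)+p\bigl(h(a_0)+p\,h(b_0)\bigr).
\end{equation}
If $a$ and $b$ are not both odd, the induction hypothesis bounds this below by
$h(a_1+b_1)+p\,h(a_0+b_0)=h(a+b)$. If both are odd, then $a_0\ge b_1$.
Exchanging $b_0$ and $b_1$ lowers the right side of (\ref{eq:split}) by
$p(1-p)(h(b_1)-h(b_0))\ge0$. After the exchange, the induction hypothesis gives
the lower bound $(1+p)\,h((a+b)/2)=h(a+b)$.
\end{proof}

\subsection{Light columns}

\begin{definition}
For $u\in L$ and $j\le n$, let $C_j(u)$ be the set of rows in $L$ that agree
with $u$ on all columns less than~$j$. A column $j<n$ is \emph{light} for $u$
if either
\[
2|C_{j+1}(u)|<|C_j(u)|,\qquad\text{or}\qquad
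2|C_{j+1}(u)|=|C_j(u)|\ \text{ and }\ A[u,j]=1.
\]
Let $K_L(u)$ be the set of columns that are light for~$u$.
\end{definition}

The sets $C_j(u)$ are the nodes of the decision tree for~$L$. The definition
of $K_L(u)$ involves no recursion, so it is available in $\VTC$.

\begin{lemma}[$\VTC$]\label{lem:light}
Let $A$ have distinct rows, and let $L\subseteq[m]$.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item $|K_L(u)|\le\tau$ for all $u\in L$.
\item A column on which all rows of $L$ agree is not light for any $u\in L$.
\item Distinct $u,v\in L$ differ on some column in $K_L(u)\cup K_L(v)$.
\item $\sum_{u\in L}W_{|K_L(u)|}\ge G(|L|,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_j(u)=|K_L(u)\cap[j]|$. This number is the same for all members of
$C_j(u)$. If all members of $C_j(u)$ agree on column $j$, then
$C_{j+1}(u)=C_j(u)$ and $j$ is light for none of them. This proves~(b).
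Otherwise column $j$ splits $C_j(u)$ into two nonempty parts. It is light for
the members of exactly one part, and that part is no larger than the other.
Applying this to the first column on which $u$ and $v$ differ proves~(c).

A light column at least halves the current set. Induction on $j$ thus gives
\begin{equation}\label{eq:halve}
2^{k_j(u)}\,|C_j(u)|\le m .
\end{equation}
The case $j=n$ proves~(a).

For (d), we may assume $L$ is nonempty. We show by downward induction on $j$
that, for all $u\in L$,
\[
\sum_{v\in C_j(u)}W_{|K_L(v)|}\ \ge\ G\bigl(|C_j(u)|,k_j(u)\bigr).
\]
The right side is defined by (\ref{eq:halve}). For $j=n$ we have
$C_n(u)=\{u\}$, and the claim is (W2). For $j<n$, nothing changes unless column
$j$ splits $C_j(u)$. In that case let the parts have sizes $a\ge b$, with $j$
light for the second part, and let $r=k_j(u)$. The induction hypothesis bounds
the sum below by $G(a,r)+G(b,r+1)$, and (W3) completes the step. The case $j=0$
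is~(d).
\end{proof}

\subsection{Every order has at most $m-1$ good pairs}

For each column $i$, fix a set $L_i$ of lower rows for $i$, and write $K_i(u)$
for $K_{L_i}(u)$. By Lemma~\ref{lem:light}(b), $i\notin K_i(u)$.

\begin{definition}
Let $\prec$ be a strict linear order on the columns, and let
$R_i=\{j:j\prec i\}$. A pair $(i,u)$ with $u\in L_i$ is \emph{good} for $\prec$
if $K_i(u)\subseteq R_i$.
\end{definition}

Note that the sets $K_i(u)$ are computed in the natural order of the columns,
and do not depend on~$\prec$.

\begin{lemma}[$\VTC$]\label{lem:good}
At most $m-1$ pairs are good for $\prec$.
\end{lemma}

The intuition is that the decision tree querying the columns in the order
$\prec$ has $m$ leaves, hence $m-1$ branching nodes. Different good pairs give
different branching nodes.

\begin{proof}
Order the rows lexicographically with respect to $\prec$: of two rows, the
earlier one has $0$ in the $\prec$-least column where they differ. For a good
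pair $(i,u)$, let $w(i,u)$ be the earliest row that agrees with $u$ on $R_i$
and has $1$ in column~$i$. It exists, since the partner of $u$ has these
properties. The row $u$ is earlier than $w(i,u)$. So the earliest row of $A$ is
not a value of~$w$, and by the pigeonhole principle it remains to show that $w$
is injective.

Suppose $w(i,u)=w(i',u')=v$. If $i\prec i'$, then $u'$ agrees with $v$ on
$R_{i'}\supseteq R_i\cup\{i\}$. Hence $u'$ agrees with $u$ on $R_i$ and has $1$
in column~$i$. But $u'$ is earlier than $v$, contradicting the choice of
$w(i,u)$. By symmetry $i=i'$. Now $u$ and $u'$ agree on $R_i$, which contains
$K_i(u)\cup K_i(u')$. Lemma~\ref{lem:light}(c) gives $u=u'$.
\end{proof}

\begin{example}
Let the rows be $100,110,010,011,001,101$, with columns numbered $0,1,2$ from
the left. Each column has two lower rows. Taking all of them,
\[
\begin{array}{lll}
K_0(001)=\emptyset, & K_1(001)=\emptyset, & K_2(010)=\emptyset,\\
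K_0(010)=\{1\}, & K_1(100)=\{0\}, & K_2(100)=\{0\}.
\end{array}
\]
The order $0\prec1\prec2$ has five good pairs, and its reverse has four. The
average over all orders is $9/2=3g(2)$.
\end{example}

\begin{remark}
In a uniformly random order, $(i,u)$ is good with probability
$1/(|K_i(u)|+1)$. Lemmas~\ref{lem:light}(d) and~\ref{lem:good} therefore give
$\sum_ig(|L_i|)\le m-1$. This already proves Frankl's theorem. The expectation
is the only step that has not been carried out in $\VTC$.
\end{remark}

\section{Averaging over decision trees}\label{sec:avg}

\subsection{Decision tree formulas and their terms}

We use the notation of~\cite{BDK}, with constants at the leaves. A
\emph{decision tree} is $0$, $1$, or $(T_0\,z\,T_1)$, where $z$ is a variable
and $T_0,T_1$ are decision trees. The last formula has the value of $T_0$ when
$z$ is false, and that of $T_1$ when $z$ is true. We require that no variable
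is queried twice on a path.

A \emph{term} is a conjunction of literals on distinct variables. Its
\emph{width} $|E|$ is the number of these literals. Two terms \emph{clash} if
one contains a literal whose negation is in the other.

\begin{definition}[cf.~\cite{BDK}]
The set $\Tms(0)$ is empty, $\Tms(1)$ contains just the empty term, and
\[
\Tms(T_0\,z\,T_1)=\{\overline z\land E:E\in\Tms(T_0)\}\cup
                  \{z\land E:E\in\Tms(T_1)\}.
\]
\end{definition}

A tree accepts exactly when one of its terms is true. If it has depth at most
$w$, then it has at most $2^w$ terms, each of width at most~$w$. Any two of the
terms clash. Thus, for uniformly random values of the variables,
\begin{equation}\label{eq:prob}
\Pr[T\text{ accepts}]=\sum_{E\in\Tms(T)}2^{-|E|}.
\end{equation}
Our next task is to show in $\VTC$ that the right side is a lower bound, up to
a small error, for the acceptance probability over a sample space of polynomial
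size.

\subsection{A sample space}

\begin{definition}
A \emph{field table} for $n$ consists of numbers $D\ge1$ and $q=2^\ell$, a
multiplication table on $[q]$, and a bijection
$\exp\colon[q-1]\to[q]\setminus\{0\}$, such that:
\begin{enumerate}[label=(F\arabic*),nosep,leftmargin=3.2em]
\item $q\ge2nD$ and $q\ge4^D$;
\item $[q]$ is a field under this multiplication, with bitwise exclusive or,
written $\oplus$, as addition;
\item $\exp((a+b)\bmod(q-1))=\exp(a)\exp(b)$ for all $a,b<q-1$.
\end{enumerate}
\end{definition}

Iterated field sums are definable in $\VTC$ by counting modulo $2$ in each bit.
Iterated products of nonzero elements are definable by adding their preimages
under $\exp$. The recurrences for these operations are provable, and the
distributive law for iterated sums follows by induction.

For numbers $y$ and $c$, let $\langle y,c\rangle$ be the parity of the number
of bit positions in which both have a one. This is bilinear with respect to
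$\oplus$. For $c<2^w\le q$, the theory proves
\begin{equation}\label{eq:orth}
\sum_{y<2^w}(-1)^{\langle y,c\rangle}=
\begin{cases}2^w&\text{if }c=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $c$ has a one in some position, then flipping that bit of $y$ is a
bijection that reverses the sign.

\begin{definition}
Let $X=\{q/2,\dots,q-1\}$. A \emph{seed} is a pair $\sigma=(x,y)$ with $x\in X$
and $y<q$. There are $Q=q^2/2$ seeds. A \emph{position} is a number $\pi<nD$.
The bit that $\sigma$ assigns to $\pi$ is
\[
b_\sigma(\pi)=\bigl\langle y,(x\oplus\pi)^{-1}\bigr\rangle .
\]
\end{definition}

By (F1), no position is in $X$, so the inverse exists. The powering
construction of~\cite{AGHP} would use $x^\pi$ here. We use reciprocals because
the necessary bound on the number of roots then has a proof that needs only
iterated sums and products of field elements.

\begin{lemma}[$\VTC$]\label{lem:roots}
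Let $k\ge1$, and let $a_1,\dots,a_k$ be distinct positions. The function
$\varphi(x)=\bigoplus_{j=1}^k(x\oplus a_j)^{-1}$ has fewer than $k$ roots
in~$X$.
\end{lemma}

\begin{proof}
Otherwise, enumerate distinct roots $x_1,\dots,x_k\in X$. We perform Gaussian
elimination on a Cauchy matrix, for which every stage has a closed form. For
$0\le r<j\le k$ and $x\in X$, put
\[
c_{r,j}=\prod_{h=1}^r\frac{a_j\oplus a_h}{a_j\oplus x_h},
\qquad
\varphi_r(x)=\bigoplus_{j=r+1}^k\frac{c_{r,j}}{x\oplus a_j}.
\]
All $c_{r,j}$ are nonzero, and $\varphi_0=\varphi$. For $1\le r<k$ and
$r\le j\le k$, the field axioms give
\[
\frac{x\oplus a_r}{x\oplus a_j}\oplus\frac{x_r\oplus a_r}{x_r\oplus a_j}
=\frac{(x\oplus x_r)(a_j\oplus a_r)}{(x\oplus a_j)(a_j\oplus x_r)} .
\]
Multiply by $c_{r-1,j}$ and sum over $j\ge r$. The summand $j=r$ vanishes, and
we obtain
\[
(x\oplus a_r)\varphi_{r-1}(x)\oplus(x_r\oplus a_r)\varphi_{r-1}(x_r)
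=(x\oplus x_r)\varphi_r(x).
\]
By induction on $r<k$, it follows that $\varphi_r(x_h)=0$ whenever $r<h\le k$.
But $\varphi_{k-1}(x_k)=c_{k-1,k}/(x_k\oplus a_k)$ is nonzero.
\end{proof}

\subsection{$\VTC$ can average over the terms of a tree}

Let $\iota$ be an injection from a set of variables to the positions. Each seed
$\sigma$ then gives the truth assignment $z\mapsto b_\sigma(\iota(z))$. In our
application the tree will be fixed in advance, but $\iota$ will depend on the
matrix.

\begin{theorem}[$\VTC$]\label{thm:avg}
Let $\mathcal E$ be a list of pairwise clashing terms of width at most $2D$,
whose variables are in the domain of $\iota$. The number of seeds that satisfy
some term of $\mathcal E$ is at least
\[
\sum_{E\in\mathcal E}\bigl(Q\,2^{-|E|}-2Dq\bigr).
\]
\end{theorem}

\begin{proof}
No seed satisfies two of the terms. So it suffices to show that the number
$N_E$ of seeds satisfying a single term $E$ is at least $Q2^{-|E|}-2Dq$.

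Let $w=|E|$, so that $2^w\le q$ by (F1). Let $\pi_0,\dots,\pi_{w-1}$ be the
positions assigned to the variables of~$E$; they are distinct. Let $\beta<2^w$
have as its bits the values that $E$ requires. Let $c(\sigma)<2^w$ have the
bits $b_\sigma(\pi_h)$ for $h<w$. Then $\sigma$ satisfies $E$ exactly when
$c(\sigma)\oplus\beta=0$. For $S<2^w$, viewed as a subset of $[w]$, put
$\varphi_S(x)=\bigoplus_{h\in S}(x\oplus\pi_h)^{-1}$. Bilinearity gives
$\langle S,c(x,y)\rangle=\langle y,\varphi_S(x)\rangle$. Using (\ref{eq:orth})
twice, and interchanging sums,
\begin{align*}
2^wN_E&=\sum_\sigma\sum_{S<2^w}(-1)^{\langle S,\,c(\sigma)\oplus\beta\rangle}\\
&=\sum_{S<2^w}(-1)^{\langle S,\beta\rangle}
   \sum_{x\in X}\sum_{y<q}(-1)^{\langle y,\varphi_S(x)\rangle}\\
&=\sum_{S<2^w}(-1)^{\langle S,\beta\rangle}\;q\cdot
   \bigl|\{x\in X:\varphi_S(x)=0\}\bigr| .
\end{align*}
The summand for $S=0$ is $Q$. By Lemma~\ref{lem:roots}, every other summand has
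absolute value at most $2Dq$. Hence $2^wN_E\ge Q-2^w\cdot2Dq$.
\end{proof}

\subsection{A decision tree for coming last}

A seed $\sigma$ gives column $j$ the \emph{label}
\[
b_\sigma(jD),\ b_\sigma(jD+1),\ \dots,\ b_\sigma(jD+D-1).
\]
Let $\prec_\sigma$ order the columns lexicographically by their labels,
breaking ties by the column numbers.

We need a decision tree that tests whether one label exceeds $k$ others.
Comparing the labels one after another is a small branching program, but
unfolding it gives a tree with at least $D^k$ leaves. This is too many, as both
$D$ and $k$ may be logarithmic in $mn$. However, a comparison of two random
labels usually stops after a few bits. We can therefore cut off the tree when
the \emph{total} number of bit comparisons reaches~$D$.

Below, the variable $z_{a,r}$ stands for bit $r$ of label $a$. We fix a weight
table and a field table, and put $M=2nm\Lambda$.

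\begin{definition}
A \emph{term table} consists of a list $\mathcal E_k$ for each $k\le\tau$, of
terms in the variables $z_{a,r}$ with $a\le k$ and $r<D$, such that:
\begin{enumerate}[label=(T\arabic*),nosep,leftmargin=3.2em]
\item the terms in $\mathcal E_k$ have width at most $2D$ and clash pairwise;
\item for each $E\in\mathcal E_k$ and $1\le a\le k$, there is an $r<D$ such
that $E$ contains $z_{0,r}$ and $\overline{z_{a,r}}$, and for every $r'<r$
contains $z_{0,r'}$ and $z_{a,r'}$ with the same sign;
\item $\displaystyle\sum_{E\in\mathcal E_k}\bigl(Q\,2^{-|E|}-2Dq\bigr)\ \ge\
Q\Bigl(\frac1{k+1}-\frac1M\Bigr)$.
\end{enumerate}
\end{definition}

Terms are coded as lists of literals. Condition (T2) is a syntactic guarantee
that $E$ makes label $0$ the greatest.

\begin{proposition}\label{prop:terms}
Given the weight table of Proposition~\ref{prop:weights}, a field table and a
term table can be constructed in time $(mn)^{O(1)}$. In particular,
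$q=(mn)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $D$ be the least integer with $(4/3)^D\ge2mM$, and let $q$ be the least
power of two with $q\ge8D4^DM$. Since $M\le8nm^3$, both $4^D$ and $q$ are
polynomially bounded. Condition (F1) holds. A field of order $q$ and a
generator of its multiplicative group can be found by exhaustive search.

The tree $T_k$ treats $a=1,\dots,k$ in turn. For each $a$, it compares
$z_{a,r}$ with $z_{0,r}$ for $r=0,1,\dots$, until they differ. It queries
$z_{0,r}$ only if that variable has not yet been queried on the current path.
At the first difference, it rejects if $z_{a,r}=1$, and otherwise moves on to
the next~$a$. It accepts once all $a$ have been treated. It rejects if it would
have to make more than $D$ comparisons in total.

This tree has depth at most $2D$ and uses only variables with $r<D$. Let
$\mathcal E_k=\Tms(T_k)$. Then (T1) and (T2) hold, and $\mathcal E_k$ has at
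most $4^D$ terms.

For (T3), take $k+1$ independent uniformly random infinite labels. By symmetry,
label $0$ is the greatest with probability $1/(k+1)$. Let $N_a$ be the number
of comparisons needed to find the first difference between labels $a$ and~$0$.
Conditioned on any value of label $0$, the $N_a$ are independent and satisfy
$\Pr[N_a=r]=2^{-r}$ for $r\ge1$. So $(4/3)^{N_a}$ has expectation
$\sum_{r\ge1}(2/3)^r=2$, and Markov's inequality gives
\[
\Pr[N_1+\dots+N_k>D]\le2^k(3/4)^D\le m(3/4)^D\le\frac1{2M}.
\]
The tree accepts whenever label $0$ is the greatest and $N_1+\dots+N_k\le D$.
By (\ref{eq:prob}),
\[
\sum_{E\in\mathcal E_k}2^{-|E|}\ge\frac1{k+1}-\frac1{2M}.
\]
Finally, $|\mathcal E_k|\cdot2Dq\le4^D\cdot2Dq\le q^2/(4M)=Q/(2M)$. These two
estimates give (T3).
\end{proof}

\begin{lemma}[$\VTC$]\label{lem:last}
Let $K$ be a set of $k\le\tau$ columns, and let $i$ be a column not in~$K$. At
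least $Q\bigl(\frac1{k+1}-\frac1M\bigr)$ seeds $\sigma$ have $j\prec_\sigma i$
for all $j\in K$.
\end{lemma}

\begin{proof}
Let $j_0=i$, and enumerate $K$ as $j_1,\dots,j_k$. The map
$\iota(z_{a,r})=j_aD+r$ is an injection into the positions. By (T1),
Theorem~\ref{thm:avg} and (T3), at least the stated number of seeds satisfy a
term of $\mathcal E_k$. By (T2), each such seed gives $i$ a strictly greater
label than every member of~$K$.
\end{proof}

\section{$\TC$-Frege has short proofs of Frankl's theorem}\label{sec:main}

\subsection{The inequality in $\VTC$}

\begin{theorem}[$\VTC$]\label{thm:ineq}
Suppose that a weight table, a field table and a term table for $m$ and $n$ are
given. Let $A$ be an $m\times n$ matrix with distinct rows, and for each $i<n$
let $L_i$ be a set of lower rows for~$i$. Then
\[
\sum_{i<n}G(|L_i|,0)\le\Lambda(m-1).
\]
\end{theorem}

The proof is a double count. The sample space introduces an error, but the
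error is smaller than the gap between two integers.

\begin{proof}
Count the triples $(\sigma,i,u)$ such that $u\in L_i$ and $(i,u)$ is good for
$\prec_\sigma$. By Lemma~\ref{lem:good}, there are at most $Q(m-1)$ of them.
By Lemma~\ref{lem:light}(a,b), we may apply Lemma~\ref{lem:last} to $i$ and
$K_i(u)$. Together with (W1), this gives
\[
Q(m-1)\ \ge\ \sum_{i<n}\sum_{u\in L_i}
   Q\Bigl(\frac{W_{|K_i(u)|}}{\Lambda}-\frac1M\Bigr).
\]
There are at most $nm$ summands, and $M=2nm\Lambda$. Hence
\[
\sum_{i<n}\sum_{u\in L_i}W_{|K_i(u)|}\ \le\ \Lambda(m-1)+\tfrac12 .
\]
The left side and $\Lambda(m-1)$ are integers, so the $\frac12$ can be dropped.
Now apply Lemma~\ref{lem:light}(d) to each~$L_i$.
\end{proof}

\subsection{The propositional proofs}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We first restate Theorem~\ref{thm:ineq} as a $\Sigma^B_0$ formula. Let
$\mathrm{Tab}(Z)$ say that the string $Z$ codes the three tables, numbers
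$d_0,\dots,d_{n-1}\le m$, and the partial sums witnessing
\begin{equation}\label{eq:toomany}
\sum_{i<n}G(d_i,0)>\Lambda(m-1).
\end{equation}
Let $\mathrm{List}(A,Y,Z)$ say that, for each $i<n$, the relation $Y(i,h,u)$ is
the graph of an injection $h\mapsto u$ from $[d_i]$ to the lower rows for~$i$.
Both formulas are $\Sigma^B_0$, with $m,n,\tau,\Lambda,D,\ell,q$ among the free
number variables. If $\mathrm{List}(A,Y,Z)$ holds, then the range $L_i$ of the
$i$-th injection has exactly $d_i$ elements. By Theorem~\ref{thm:ineq} and
conservativity, $\VTC$ proves
\begin{equation}\label{eq:final}
\neg\bigl(\mathrm{Tab}(Z)\ \land\ \text{$A$ has distinct rows}\ \land\
\mathrm{List}(A,Y,Z)\bigr).
\end{equation}
This is one fixed formula, independent of $m$, $n$ and $\vec d$.

Now let $m$, $n$ and $\vec d$ satisfy the hypothesis of
Theorem~\ref{thm:trace}. Construct the tables of
Propositions~\ref{prop:weights} and~\ref{prop:terms}. Since
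$G(d,0)=\Lambda g(d)$, inequality (\ref{eq:toomany}) holds. We thus obtain, in
time $(mn)^{O(1)}$, a string $Z$ satisfying $\mathrm{Tab}(Z)$. All the number
parameters are polynomially bounded. Theorem~\ref{thm:translation} gives a
polynomial size $\TC$-Frege proof of the translation of (\ref{eq:final}), of a
fixed depth.

In this proof, substitute constants for the bits of $Z$, and the variables
$p_{u,j}$ for the entries of~$A$. For $Y(i,h,u)$, substitute the formula
\[
\Low_{i,u}\land\Th_h(\Low_{i,0},\dots,\Low_{i,u-1})\land
\neg\Th_{h+1}(\Low_{i,0},\dots,\Low_{i,u-1}),
\]
which says that $u$ is a lower row for $i$ with exactly $h$ such rows before
it. The substitution increases the size polynomially and the depth by a
constant.

The translation of $\mathrm{Tab}(Z)$ is now a true formula without variables,
so it has a short proof by evaluation. The second conjunct of (\ref{eq:final})
follows from $\Dist$. The third follows from
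$\bigwedge_i\Th_{d_i}(\Low_{i,0},\dots,\Low_{i,m-1})$ by a polynomial size,
constant depth proof. This proof uses the recurrence for threshold connectives
to show, for $u=0,\dots,m$ in turn, that the substituted formulas enumerate the
lower rows less than $u$ without repetition. Cutting the three conjuncts
against the translation of (\ref{eq:final}) yields $\Trace_{m,\vec d}$.
\end{proof}

As noted in Section~\ref{sec:prelim}, Theorem~\ref{thm:frankl} follows.

\section{Conclusions}

We have shown that Frankl's theorem on the trace of sets has polynomial size
$\TC$-Frege and Frege proofs for the whole range of its parameters. We did not
try to optimize the exponent. Some form of counting is unavoidable, since the
case $t=1$ is already equivalent to the pigeonhole principle over constant
depth Frege~\cite{BBP}.

Theorem~\ref{thm:avg} is not specific to traces. It lets $\TC$-Frege take
expectations of events decided by trees of logarithmic depth, even when the
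locations queried depend on the input. It does not appear to help with the
candidates of~\cite{BBP} that rest on linear algebra.

Two questions remain. Our proofs are constructible in polynomial time, but the
existence of the tables was established outside the theory.

\begin{question}
Does $\VTC$ prove Frankl's theorem without assuming that the tables are given?
\end{question}

For constant $t$, the proofs of~\cite{ABB} need only instances of the
pigeonhole principle. Ours use counting more heavily, starting with the
definition of a light column.

\begin{question}
Suppose the lower rows are presented as lists, as in the formula
$\mathrm{List}$. Does Frankl's theorem then have polynomial size
$\AC$-Frege${}+\PHP$ proofs for all $t$, with depth and exponent independent
of~$t$?
\end{question}

\end{document}
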